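\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Countably branching trees of transfinite order]{On the embeddability of countably branching trees of transfinite order into Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Perreau proved that the countably branching trees do not equi-Lipschitz embed into a quasi-reflexive space $X$ such that $X$ and $X^*$ have Szlenk index $\omega$. We extend this theorem to all countable values of the two indices, using a transfinite family of weighted trees. For every pair of indices we find the optimal ordinal, both for quasi-reflexive spaces and for arbitrary Banach spaces. The two answers can differ. Among spaces of Szlenk index $\omega$, the embeddable trees determine every countable value of the Szlenk index of the dual.
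\end{abstract}

\maketitle

\section{Introduction}

Let $\T_0$ consist of a root and countably many edges of length $1$ issued from it. To obtain $\T_{\xi+1}$, attach a new copy of $\T_\xi$ by its root to each leaf of $\T_\xi$, then halve all lengths. For a countable limit ordinal $\xi$, obtain $\T_\xi$ by gluing the trees $\T_\zeta$, $\zeta<\xi$, at their roots. The vertex sets carry the path distance. For finite $n$, $\T_n$ is a rescaled copy of the usual countably branching tree $T_{2^n}$. For countable ordinals $a,b\geq1$, put
$$\Theta(a,b)=\sup\{\alpha\gamma:\ \alpha<\omega a,\ \gamma<\omega^b\},$$
with ordinal products. This supremum is not attained. Here is our main result.

\begin{thm}\label{main}
Let $a,b\geq 1$ be countable ordinals and let $X$ be a Banach space with $S_Z(X)\leq\omega^a$ and $S_Z(X^*)\leq\omega^b$.
\begin{enumerate}
\item If $X$ is quasi-reflexive, or if $a\leq2$, then $(\T_\xi)_{\xi<\Theta(a,b)}$ does not equi-Lipschitz embed into $X$.
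\item In all cases, $(\T_\xi)_{\xi<\Theta(a,1+b)}$ does not equi-Lipschitz embed into $X$.
\end{enumerate}
\end{thm}

These ordinals are optimal for every pair $(a,b)$.

\begin{thm}\label{sharp}
Let $a,b\geq1$ be countable ordinals.
\begin{enumerate}
\item If $\xi<\Theta(a,b)$, then $\T_\xi$ Lipschitz embeds into a reflexive space $X$ with $S_Z(X)\leq\omega^a$ and $S_Z(X^*)\leq\omega^b$.
\item If $a\geq3$ and $\xi<\Theta(a,1+b)$, then $\T_\xi$ Lipschitz embeds into a Banach space $X$ with $S_Z(X)\leq\omega^a$ and $S_Z(X^*)\leq\omega^b$.
\end{enumerate}
\end{thm}

Since $\Theta(3,1)=\omega^2$ and $\Theta(3,2)=\omega^3$, quasi-reflexivity cannot be dropped from Theorem \ref{main}(1).

We first describe the earlier work. J. Bourgain \cite{Bo} characterized super-reflexivity by the non-embeddability of the dyadic trees. F. Baudier, N. Kalton and G. Lancien \cite{BKL} found the asymptotic counterpart: $(T_N)_{N\geq1}$ equi-Lipschitz embeds into $X$ when $S_Z(X)>\omega$ or $S_Z(X^*)>\omega$, and the converse holds for reflexive $X$. Quantitative versions under property $(\beta)$ are in \cite{BZ,BG}. Y. Perreau \cite{Pe} went beyond reflexivity.

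\begin{thm}[Perreau]
No quasi-reflexive space $X$ with $S_Z(X)\leq\omega$ and $S_Z(X^*)\leq\omega$ contains the family $(T_N)_{N\geq1}$ equi-Lipschitzly.
\end{thm}

As $\Theta(1,1)=\omega$, this is contained in the case $a=b=1$ of Theorem \ref{main}.

The closest transfinite result is due to P. Motakis and Th. Schlumprecht \cite{MS}. For separable reflexive $X$ and countable $\xi=\omega^\xi$, they characterized the condition $\max(S_Z(X),S_Z(X^*))\leq\xi$ by the non-embeddability of a weighted Schreier tree. Metric characterizations of other ordinal indices are studied in \cite{BLP}.

Our proof uses iterated limits as in \cite{BKL}, and weak$^*$ limits in $X^{**}$ along interlaced branches as in \cite{Pe}. In \cite{Pe}, the components in $X^{**}/X$ are stabilized by Ramsey's theorem. This is not possible here, because the number of edges of a branch is unbounded. We control these components by a Hilbertian energy instead. The argument is in Section 3, its key estimate is proved in Section 4, and Theorem \ref{sharp} is proved in Section 5. Section 6 gives the following application.

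\begin{thm}\label{char}
Let $X$ be an infinite dimensional Banach space and $\xi<\omega_1$.
\begin{enumerate}
\item If $S_Z(X)=\omega$, then $\T_\xi$ Lipschitz embeds into $X$ if and only if $\xi<S_Z(X^*)$.
\item If $X$ is quasi-reflexive, $S_Z(X)=\omega^a<\omega_1$ and $S_Z(X^*)=\omega$, then $\T_\xi$ Lipschitz embeds into $X$ if and only if $\xi<\Theta(a,1)$.
\item If $\xi=\omega$ or $\xi=\omega^\xi$, then $\T_\xi$ Lipschitz embeds into $X$ if and only if $\max(S_Z(X),S_Z(X^*))>\xi$.
\end{enumerate}
\end{thm}

\section{Definitions, notation and preliminary results}

All Banach spaces are real. A family of metric spaces $(M_i)$ equi-Lipschitz embeds into $X$ if there are $\lambda>0$ and maps $f_i:M_i\to X$ with $\lambda d(s,t)\leq\|f_i(s)-f_i(t)\|\leq d(s,t)$. The space $X$ is quasi-reflexive if $\dim X^{**}/X<\infty$.

For a weak$^*$ compact set $K$, let $s_\eps(K)$ be the set of points of $K$ all of whose relative weak$^*$ neighborhoods have diameter greater than $\eps$. We iterate this operation, taking intersections at limit ordinals. The least $\eta$ with $s^\eta_\eps(K)=\emptyset$ is $S_Z(K,\eps)$, which is $\infty$ if there is none. By compactness it is not a limit ordinal. We put $S_Z(K)=\sup_\eps S_Z(K,\eps)$ and $S_Z(X)=S_Z(B_{X^*})$.

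We use the following standard facts freely (see \cite{La,Br1,Br2}).
\begin{itemize}
\item $S_Z(X)$ is $\infty$ or a power of $\omega$, and equals $1$ exactly when $\dim X<\infty$.
\item It is an isomorphic invariant, does not increase on passing to subspaces or quotients, and $S_Z(X\oplus Y)=\max(S_Z(X),S_Z(Y))$.
\item $S_Z(R^*B_{Y^*})\leq S_Z(Y)$ for every operator $R:X\to Y$.
\item A separable space with countable Szlenk index has a separable dual.
\item If $c\geq1$ and all points of a countable compact space $L$ have Cantor--Bendixson rank less than $\omega^c$, then $S_Z(C(L))\leq\omega^c$ \cite{Sa}.
\end{itemize}

Let $\cs_\eps(K)$ be the weak$^*$ closed convex hull of $s_\eps(K)$. Its iterates define the convex Szlenk index of \cite{GKL}. G. Lancien, A. Proch\'azka and M. Raja \cite{LPR} proved that the two indices agree for separable spaces. We need this in the following form.

\begin{thm}\label{LPR}
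Let $Z$ be separable with $S_Z(Z)\leq\omega^b$, where $1\leq b<\omega_1$. For every $\eps>0$ there is $\gamma<\omega^b$ such that $\cs_\eps^\gamma(B_{Z^*})=\emptyset$.
\end{thm}

We turn to the trees. The root of $\T_\xi$ is $o$, and the height of a point is its distance to $o$. Every leaf has height $1$. We identify a leaf $s$ with the branch $[o,s]$, which has finitely many edges.

We call $\T_\xi$ a \emph{cell} of type $\xi$. The rescaled copies from which a cell is assembled are its \emph{children}; they are again cells, of the corresponding types. The children of a cell of type $0$ are its edges, which we also count as cells. As sets of edges, two cells are nested or disjoint. The heights in a cell $C$ range over a dyadic interval $I(C)$, whose length is denoted by $|C|$. A path \emph{crosses} $C$ if it contains a path from the root of $C$ to a leaf of $C$. Note that $\T_\xi$ has cells of every type $\zeta\leq\xi$.

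\begin{lm}\label{cell}
Let $s\neq t$ be vertices of $\T_\xi$ with greatest common ancestor $u$, and suppose that $L=d(u,s)\geq d(u,t)$. Then $[u,s]$ crosses a cell $C\neq\T_\xi$ with $|C|\geq L/4$ which has no edge in $[u,t]$.
\end{lm}

\begin{proof}
Take a closed dyadic interval $J\subset(d(o,u),d(o,s)]$ of length at least $L/4$, and a branch through $s$. The intervals of the cells crossed by this branch arise from $[0,1]$ by successive bisections. So either $J=I(C)$ for such a cell, whose root is then strictly above $u$, or $J\subset I(C)$ for an edge $C$ of $[u,s]$.
\end{proof}

Finally we define an ultrafilter limit $\lim_s$ over the leaves of $\T_\xi$. For $\T_0$ we fix a free ultrafilter. A leaf of $\T_{\xi+1}$ is a pair $(s',s'')$ of leaves of $\T_\xi$, and we take $\lim_{s'}\lim_{s''}$. For a limit $\xi$, we fix an ultrafilter $\mathcal W_\xi$ on $\xi$ containing all tails, and take $\lim_{\zeta,\mathcal W_\xi}\lim_{s\in\T_\zeta}$. Limits in dual spaces are weak$^*$ limits. ``Almost every'' and ``almost surely'' refer to a set in the relevant ultrafilter.

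Let $\beta\leq\xi$. By induction on $\xi$, almost every branch $s$ is covered by the cells of type $\beta$ which it crosses. We denote the set of these cells by $\C_\beta(s)$. The same induction and the linearity of limits give
\begin{equation}\label{fubini}
\lim_s\sum_{C\in\C_\beta(s)}\psi_C(s)=\lim_s\sum_{C\in\C_\beta(s)}\lim\psi_C .
\end{equation}
Here $\psi_C(s)$ depends only on $C$ and on the leaf of $C$ lying on $s$, the inner limit is over the leaves of $C$, and all partial sums are assumed to stay in a bounded subset of a dual space.

\section{Main result}

Let $X$ be as in Theorem \ref{main}. The families under consideration are countable families of countable spaces. We may therefore assume that $X$ is separable, and then so is $X^*$.

Fix $\lambda\in(0,1]$. Let $\E_\xi$ be the set of maps $f:\T_\xi\to X$ with $f(o)=0$ and $\lambda d(s,t)\leq\|f(s)-f(t)\|\leq d(s,t)$. We must show that $\E_\xi=\emptyset$ for some $\xi$ below the announced ordinal.

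If $C$ is a cell of type $\beta$ with root $o_C$, the restriction of $(f-f(o_C))/|C|$ to $C$ defines $f_C\in\E_\beta$. Put $M(f)=\lim_sf(s)\in B_{X^{**}}$. By \eqref{fubini},
\begin{equation}\label{mean}
M(f)=\lim_s\sum_{C\in\C_\beta(s)}|C|M(f_C).
\end{equation}
Hence the sets $K_\xi=\overline{\operatorname{conv}}^{w^*}\{M(f):f\in\E_\xi\}$ decrease with $\xi$. For a bounded real function $\varphi$ on $\E_\beta$, put
$$A_\beta\varphi(f)=\lim_s\sum_{C\in\C_\beta(s)}|C|\varphi(f_C).$$
Again by \eqref{fubini}, $A_\zeta A_\beta\varphi=A_\beta\varphi$ on $\E_\xi$ when $\beta\leq\zeta\leq\xi$.

We treat two cases together. In the \emph{quasi-reflexive case}, write $X^{**}=X\oplus V$, let $\pi$ be the projection onto $V$, and put $\Pi=1+\|\pi\|$. In the \emph{general case}, put $\Pi=1$. Let $\eps=\lambda/(30\Pi)$. Choose $d<a$ and integers $n,k\geq1$ with $S_Z(X,\eps)\leq\omega^dn$ and $n2^{-k}<\eps$. Set
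$$\alpha=\omega d+k<\omega a,\qquad
\alpha'=\begin{cases}k&\text{if }a\leq2,\\ \alpha&\text{if }a\geq3.\end{cases}$$

Now fix $\beta$ with $K=K_\beta\neq\emptyset$, and a weak$^*$ continuous affine function $h$ on $X^{**}$ such that
\begin{equation}\label{gauge}
h\geq0\ \text{ on }K,\qquad h\geq1\ \text{ on }s_\eps(K).
\end{equation}
In the general case we still have to define $\pi$ and $V$. The compact set $K\cap\{h\leq1/2\}$ misses $s_\eps(K)$, so finitely many sets of diameter at most $\eps$ cover it. Thus there is a map $\pi:K\to K$ with finite range such that
\begin{equation}\label{net}
\|m-\pi m\|\leq\eps+4h(m)\qquad(m\in K).
\end{equation}
We let $V$ be the span of this range.

In both cases $V$ is finite dimensional. Give it a Euclidean norm dominating its original norm, and let $H$ be the Hilbert space $L_2([0,1];V)$. For $\xi\geq\beta$ and $g\in\E_\xi$, let $\sigma(g,s)\in H$ be equal to $\pi M(g_C)$ on $I(C)$, for each $C\in\C_\beta(s)$. Define
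$$\Sigma(g)=\lim_s\sigma(g,s)\ \text{ (weakly in $H$)},\qquad e(g)=\|\Sigma(g)\|_H^2 .$$
For $\beta\leq\zeta\leq\xi$, let $\sigma_\zeta(g,s)$ be the function whose restriction to $I(D)$, for each $D\in\C_\zeta(s)$, is $\Sigma(g_D)$ transported affinely from $[0,1]$.

All these functions are bounded by $\Pi$ in the original norm. So $0\leq e\leq e_{\max}$, where $e_{\max}$ depends only on $\Pi$ and on $V$ with its two norms. By \eqref{fubini}, $\sigma_\zeta(g,s)$ tends weakly to $\Sigma(g)$. Since $\|\sigma_\zeta(g,s)\|_H^2=\sum_D|D|e(g_D)$, we get
\begin{equation}\label{energy}
A_\zeta e(g)-e(g)=\lim_s\|\sigma_\zeta(g,s)-\Sigma(g)\|_H^2\geq0 .
\end{equation}

The proof of the next estimate is postponed to Section 4.

\begin{prp}\label{key}
Let $\zeta\geq\beta$, $\xi\geq\max(\beta+\alpha,\zeta+\alpha')$ and $g\in\E_\xi$. If $h(M(g))\leq\eps$, then $\lim_s\|\sigma_\zeta(g,s)-\Sigma(g)\|_H\geq\lambda/2$.
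\end{prp}

\begin{proof}[Proof of Theorem \ref{main}]
In the quasi-reflexive case $e_{\max}$ does not depend on $\beta$ or $h$. We then fix an integer $N>8e_{\max}/\lambda^2$ and put $\rho=\alpha+\alpha'N$. In the general case we put $\rho=k$ if $a=1$, and $\rho=\alpha+\alpha'\omega$ if $a\geq2$. With $\delta=\eps^2/2$, we claim that
\begin{equation}\label{step}
K_{\beta+\rho}\subset\cs_\delta(K_\beta)\qquad\text{for every }\beta<\omega_1 .
\end{equation}

Suppose that $f\in\E_{\beta+\rho}$ and $M(f)\notin\cs_\delta(K)$, where $K=K_\beta$. We first find $h$ satisfying \eqref{gauge} with $h(M(f))<\eps/2$. If $s_\eps(K)=\emptyset$, take $h=0$. Otherwise, convexity gives $\frac\eps2s_\eps(K)+(1-\frac\eps2)K\subset s_\delta(K)$. By separation there is $x^*\in X^*$ with
$$\min_Kx^*\leq\langle x^*,M(f)\rangle<\frac\eps2\min_{s_\eps(K)}x^*+\Big(1-\frac\eps2\Big)\min_Kx^* .$$
Then $h=(x^*-\min_Kx^*)/(\min_{s_\eps(K)}x^*-\min_Kx^*)$ works.

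In the general case with $a=1$, we have $\alpha=\alpha'=\rho=k$. The function $\sigma_\beta(f,s)=\sigma(f,s)$ takes only finitely many values as $s$ varies, so it converges in norm. This contradicts Proposition \ref{key}.

In the other cases put $\zeta_l=\beta+\alpha+\alpha'l$. By \eqref{energy} and Proposition \ref{key}, every $g\in\E_{\zeta_{l+1}}$ satisfies
$$A_{\zeta_l}e(g)-e(g)\geq\frac{\lambda^2}4\Big(1-\frac{h(M(g))}\eps\Big).$$
As long as $\zeta_{l+1}\leq\beta+\rho$, we may apply $A_{\zeta_{l+1}}$ and evaluate at $f$. By \eqref{mean}, this gives
$$A_{\zeta_l}e(f)-A_{\zeta_{l+1}}e(f)\geq\frac{\lambda^2}4\Big(1-\frac{h(M(f))}\eps\Big)\geq\frac{\lambda^2}8 .$$
By the choice of $\rho$, this holds for more than $8e_{\max}/\lambda^2$ consecutive values of $l$, which is impossible. So \eqref{step} is proved.

By induction, $K_{\rho\gamma}\subset\cs^\gamma_\delta(B_{X^{**}})$ for all countable $\gamma$. Theorem \ref{LPR}, applied to $X^*$, gives $\gamma<\omega^b$ with $\E_{\rho\gamma}=\emptyset$. It remains to bound $\rho\gamma$, using $m\gamma<\omega^b$ for finite $m$.
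\begin{itemize}
\item In the quasi-reflexive case, $\rho\gamma\leq\alpha((N+1)\gamma)<\Theta(a,b)$.
\item If $a=1$, then $\rho\gamma=k\gamma<\Theta(1,b)$.
\item If $a=2$, then $\rho\leq\omega2$, so $\rho\gamma\leq\omega(2\gamma)<\Theta(2,b)$.
\item If $a\geq3$, then $\rho=\alpha\omega$, so $\rho\gamma=\alpha(\omega\gamma)<\Theta(a,1+b)$.\qedhere
\end{itemize}
\end{proof}

\section{The estimate along interlaced branches}

We keep the notation of Section 3. For $\xi\geq\beta$ we define a process $\Gamma_\xi$ which produces a pair $(s,t)$ of leaves of $\T_\xi$ in finitely many moves, each made along an ultrafilter.
\begin{itemize}
\item $\Gamma_\beta$ has one move: choose $(s,t)$ according to $\lim_s\lim_t$.
\item For $\Gamma_{\xi+1}$, run $\Gamma_\xi$ twice. If the outcomes are $(s',t')$ and $(s'',t'')$, put $s=(s',s'')$ and $t=(t',t'')$.
\item For a limit $\xi>\beta$, choose $\zeta\in[\beta,\xi)$ along $\mathcal W_\xi$, then run $\Gamma_\zeta$.
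\end{itemize}

A \emph{position} is an initial part of a run. A function of the outcome with values in a compact space extends to all positions by well-founded recursion: its value at a position is the limit of its values after the next move. Its value at the initial position is an ultrafilter limit over the pairs $(s,t)$. On functions of $s$ alone, or of $t$ alone, this is the limit of Section 2. Almost surely $d(s,t)=2$, because a given edge lies on almost no branch of $\T_\beta$.

Well-founded induction gives the following principle. \emph{If at each position we forbid a set of moves which is not in the ultrafilter, then almost every run avoids all forbidden moves.}

In particular, for $\beta\leq\zeta\leq\xi$, almost every run splits into runs of $\Gamma_\zeta$, separated by choices of ordinals. We call them \emph{$\zeta$-subruns}. They correspond to the cells of $\C_\zeta(s)$ and of $\C_\zeta(t)$, which have the same intervals. The \emph{length} of a subrun is the length of its interval. By the principle, a property which holds almost surely for each subrun, given its starting position, holds almost surely for all subruns at once.

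\begin{lm}\label{drop}
Let $d$ be a countable ordinal, $n,k$ integers, $\zeta\geq\beta$ and $\xi\geq\zeta+\omega d+k$. Let $r$ be an ordinal valued function on the positions of $\Gamma_\xi$, with initial value less than $\omega^dn$. Suppose that, at each position, almost no move increases $r$. Then the total length of the $\zeta$-subruns during which $r$ decreases has limit at most $n2^{-k}$.
\end{lm}

\begin{proof}
We use induction on $d$. By splitting into subruns, we may assume that $\xi=\zeta+\omega d+k$. A run then consists of $2^k$ subruns of type $\zeta+\omega d$ and length $2^{-k}$. Write $r=\omega^dq+r_1$ with $r_1<\omega^d$. Almost surely $q$ decreases in fewer than $n$ of these subruns. This settles the case $d=0$.

Let $d>0$ and consider one of these subruns, starting with $q=q_0$. Define $\tilde r$ by $\omega^dq_0+\tilde r=\max(r,\omega^dq_0)$. Its initial value is less than $\omega^{d'}n'$ for some $d'<d$ and some $n'$. Since $\omega d\geq\omega d'+k'$ for every integer $k'$, the induction hypothesis shows that the total length of the $\zeta$-subruns during which $\tilde r$ decreases has limit $0$. As long as $q=q_0$, the functions $r$ and $\tilde r$ decrease at the same moves. The lemma follows.
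\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $x^*\in B_{X^*}$, let $r(x^*)<\omega^dn$ be the largest $\eta$ with $x^*\in s_\eps^\eta(B_{X^*})$. Fix a relatively weak$^*$ open neighborhood $U(x^*)$ on which $r\leq r(x^*)$, and in which all points with $r=r(x^*)$ are within $\eps$ of $x^*$. Write $r=\omega r'+r''$ with $r''$ finite. Then $r'\leq r$, and $r'<n$ if $a\leq2$.

For each outcome of $\Gamma_\xi$, choose $F(s,t)\in B_{X^*}$ norming $g(s)-g(t)$, and extend $F$ to positions. Lemma \ref{drop}, applied to $r\circ F$ and to $r'\circ F$, shows that almost surely:
\begin{itemize}
\item[(a)] the $\beta$-subruns during which $r\circ F$ decreases have total length less than $\eps$, and so do the $\zeta$-subruns during which $r'\circ F$ decreases.
\end{itemize}

Suppose that the $i$-th $\beta$-subrun has length $\mu_i$, leads from position $p_i$ to position $p_i'$, and chooses leaves $s_i$ and $t_i$ of cells $C_i$ and $C_i'$. Put
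$$y_i=g_{C_i}(s_i)-g_{C'_i}(t_i)\in2B_X,\quad m_i=M(g_{C_i}),\quad m_i'=M(g_{C_i'}),\quad w_i=m_i-m_i'.$$
Then $g(s)-g(t)=\sum\mu_iy_i$. The vector $w_i$ is known at $p_i$, and it is the weak$^*$ limit of $y_i$ along the move. Let $x_i^*=F(p_i)$. Almost surely:
\begin{itemize}
\item[(b)] $F(p')\in U(F(p))$ whenever $p'$ comes after $p$;
\item[(c)] $|\langle x_i^*,y_i-w_i\rangle|<\eps$;
\item[(d)] $|\langle F(p)-F(p_i'),y_i\rangle|<\eps$ whenever $p$ comes after $p_i'$;
\item[(e)] in the quasi-reflexive case, $|\langle F(p)-x_i^*,w_i-\pi w_i\rangle|<\eps$ whenever $p$ comes after $p_i$.
\end{itemize}
Indeed, (c) concerns a single move. The vectors $y_i$ in (d) and $w_i-\pi w_i$ in (e) belong to $X$. So, at each move, (b), (d) and (e) only ask that $F$ stay in finitely many weak$^*$ open sets containing its current value. All inequalities below hold almost surely.

\emph{Step 1.} By (a) and (b), $\sum\mu_i\|F(p_i')-x_i^*\|\leq3\eps$. Together with (d) and (c), this gives
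$$2\lambda\leq\sum\mu_i\langle F(s,t),y_i\rangle\leq\sum\mu_i\langle x_i^*,y_i\rangle+7\eps\leq\sum\mu_i\langle x_i^*,w_i\rangle+8\eps .$$

\emph{Step 2.} We replace $w_i$ by $\pi m_i-\pi m_i'$. By \eqref{mean}, the points $\sum\mu_im_i$ and $\sum\mu_im_i'$ of $K$ both tend to $M(g)$. In the general case, \eqref{net} and $h(M(g))\leq\eps$ bound the error by $11\eps$. In the quasi-reflexive case, $M(g)\notin s_\eps(K)$ by \eqref{gauge}, so $\|\sum\mu_iw_i\|\leq\eps$. By (e), the error is at most $\eps+\Pi\eps$.

Let $x^*(u)=x_i^*$ on $I(C_i)$. In both cases,
\begin{equation}\label{int}
\int_0^1\big\langle x^*(u),\sigma(g,s)(u)-\sigma(g,t)(u)\big\rangle\,du\geq2\lambda-19\Pi\eps .
\end{equation}

\emph{Step 3.} We replace $\sigma$ by $\sigma_\zeta$. Consider a $\zeta$-subrun with interval $J$ and starting position $p$, and let $l=r''(F(p))+1$. The restriction of $\sigma_\zeta(g,s)$ to $J$ is known at $p$. Along the subrun, it is the weak limit of the restriction of $\sigma(g,s)$. The step functions $J\to B_{V^*}$ with at most $l$ steps form a norm compact subset of $L_2(J;V^*)$. Hence, for all $\zeta$-subruns and all such step functions $\psi$,
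$$\Big|\int_J\langle\psi,\sigma(g,s)-\sigma_\zeta(g,s)\rangle\Big|\leq\eps|J| ,$$
and likewise for $t$.

If $r'\circ F$ is constant during the subrun, then $r\circ F$ is non-increasing and takes at most $l$ values. By (b), the function $x^*(\cdot)$ is then uniformly within $\eps$, on $J$, of a $B_{X^*}$-valued step function with at most $l$ steps. So the replacement on $J$ costs at most $(2\eps+4\Pi\eps)|J|$. By (a), the other subruns cost at most $4\Pi\eps$ in total. From \eqref{int} we obtain
$$\|\sigma_\zeta(g,s)-\sigma_\zeta(g,t)\|_H\geq2\lambda-29\Pi\eps\geq\lambda .$$
The distances from these two functions to $\Sigma(g)$ have the same limit, which is therefore at least $\lambda/2$.
\end{proof}

\section{Optimality of the main result}

A \emph{forest} is a countable ordered set in which the predecessors of each element form a finite chain. It has \emph{order at most $\eta$} if it admits a strictly decreasing map $\rk$ into the ordinal $\eta$.

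Fix countable ordinals $\alpha\geq1$ and $\gamma$. The \emph{level} of a cell of type $\zeta$ in $\T_{\alpha\gamma}$ is the least $\iota$ with $\zeta\leq\alpha\iota$. A \emph{block} is either the whole tree, or a cell, not an edge, whose level is smaller than that of its parent. The \emph{pieces} of a block $D$ are the maximal blocks or edges strictly contained in $D$. If $C$ is a piece of $D$, we write $\hat C=D$. We write $C\prec C'$ if $\hat C=\hat C'$ and the path from $o$ to the root of $C'$ crosses $C$. Finally, $\ell_C(s)$ is the length of $C\cap[o,s]$.

\begin{lm}\label{pieces}
\begin{enumerate}
\item Under reverse inclusion, the blocks form a forest of order at most $\gamma+1$.
\item Under $\prec$, the pieces form a forest of order at most $2^\alpha$.
\item Let $s,t,u,L$ be as in Lemma \ref{cell}. Then $[u,s]$ crosses consecutive pieces $C_1\prec\dots\prec C_m$ which have no edge in $[u,t]$ and satisfy $\sum|C_i|\geq L/4$.
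\end{enumerate}
\end{lm}

\begin{proof}
For (1), use the level.

For (2), a block of level $0$, or of limit level, has its children as pieces, and these are incomparable. A block of level $\iota+1$ has type $\alpha\iota+\eta$ with $\eta\leq\alpha$. Its pieces are its maximal cells of type at most $\alpha\iota$. By induction on $\eta$, in any cell of type $\alpha\iota+\eta$ these maximal cells form a forest of order at most $2^\eta$.

For (3), take $C$ from Lemma \ref{cell} and the smallest block $D$ strictly containing it. Then $C$ is a union of pieces of $D$.
\end{proof}

The next lemma is a variant of the usual estimate for the Szlenk index of an $\ell_2$-sum (compare \cite{Br1}).

\begin{lm}\label{sum}
Let $(P_m)$ be projections on $Y$ tending pointwise to the identity, with $P_m$ and $Q_m=I-P_m$ of norm at most $1$. Let $R_m:Y\to G_m$ be operators. Assume that $S_Z(P_mY)\leq\omega^c$, $S_Z(G_m)\leq\omega^c$ and
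\begin{equation}\label{upper}
\|y\|\leq\big(\|P_my\|^2+\|Q_my\|^2\big)^{1/2}+\|R_mQ_my\|\qquad(y\in Y).
\end{equation}
Then $S_Z(Y)\leq\omega^{c+1}$, and the ranges of the operators $P_m^*$ and $Q_m^*R_m^*$ span a dense subspace of $Y^*$.
\end{lm}

\begin{proof}
Let $B=B_{Y^*}$ and $r\leq1$. By the Hahn--Banach theorem, every $y^*\in rB$ can be written as $u\circ P_m+v\circ Q_m+w\circ R_mQ_m$, where $u=y^*|_{P_mY}$, $\|u\|^2+\|v\|^2\leq r^2$ and $\|w\|\leq r$. Let $L_m$ be the image of the dual ball of $P_mY\oplus_1G_m$ under the adjoint of $(P_m,R_mQ_m)$. Then $S_Z(L_m)\leq\omega^c$, and for $\eta>0$,
$$V_m:=\{y^*\in rB:\|P_m^*y^*\|^2>r^2-\eta^2\}\subset L_m+\eta B .$$
The sets $V_m$ are relatively weak$^*$ open and cover $\{y^*\in rB:\|y^*\|^2>r^2-\eta^2\}$. This already proves the density statement.

Now take $\eta=\eps/8$. For every weak$^*$ compact $L$, passing to convergent subnets gives $s_\eps(L+\eta B)\subset s_{\eps/4}(L)+\eta B$. By induction and compactness, the same inclusion holds for all iterates. Hence $V_m$ misses $s_\eps^{\omega^c}(rB)$. So $\|y^*\|^2\leq r^2-\eta^2$ on $s_\eps^{\omega^c}(rB)$, and finitely many repetitions exhaust $B$.
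\end{proof}

Call a normalized $1$-unconditional basis \emph{upper} if $\|x+y\|^2\leq\|x\|^2+\|y\|^2$ for disjointly supported $x,y$. Taking $R_m=0$ gives the following consequence.
\begin{itemize}
\item[$(*)$] A sum, with respect to an upper basis, of spaces of Szlenk index at most $\omega^c$ has Szlenk index at most $\omega^{c+1}$.
\end{itemize}

We write $E(Z)$ for the sum of copies of $Z$ with respect to the basis of $E$. Following the pattern of W. Szlenk's examples \cite{Sz}, put
$$E_0=\mathbb R,\qquad E_{c,n}=\ell_\infty^n(E_c),\qquad E_c=\Big(\sum_{d<c,\ n\geq1}E_{d,n}\Big)_{\ell_2}\quad(1\leq c<\omega_1).$$
These spaces are reflexive and their natural bases are upper.

\begin{lm}\label{lattice}
\begin{enumerate}
\item If $S_Z(Z)\leq\omega$, then $S_Z(E_{c,n}^*(Z))\leq\omega^{c+1}$. If $c$ is finite, then $S_Z(E_{c,n}^*)\leq\omega^c$.
\item Every forest of order at most $\omega^cn$ admits a map $p\mapsto v_p$ into the basis of $E_{c,n}$ such that, along any nonempty chain, the $v_p$ are distinct and their sum has norm $1$.
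\end{enumerate}
\end{lm}

\begin{proof}
Part (1) follows from $(*)$ by induction on $c$.

We prove (2) by induction too. The case $c=0$, $n=1$ is trivial. A forest of order at most $\omega^cn$ splits, according to $\rk$, into $n$ forests of order at most $\omega^c$; send them to the $n$ copies of $E_c$. If $c\geq1$, each component of a forest of order at most $\omega^c$ has order at most $\omega^dn$ for some $d<c$ and some $n$; send it to the summand $E_{d,n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
It suffices to embed $\T_{\alpha\gamma}$ with $1\leq\alpha<\omega a$ and $\gamma<\omega^b$. Since $2^{\omega a}=\omega^a$, there are $c<b$, $d<a$ and $n$ with $\gamma+1\leq\omega^cn$ and $2^\alpha\leq\omega^dn$. Put
$$E=E_{c,n},\qquad G=E_{d,n}(\ell_2),\qquad X=E(G^*).$$
The space $X$ is reflexive. Since $G$ has an upper basis, Lemma \ref{lattice} gives $S_Z(X^*)\leq\omega^{c+1}\leq\omega^b$. Moreover $X$ is isomorphic to a finite power of $E(E_d^*(\ell_2))$. The latter is a sum, with respect to the upper basis of $E(\ell_2)$, of spaces of index at most $\omega^d$. So $S_Z(X)\leq\omega^{d+1}\leq\omega^a$.

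Apply Lemma \ref{lattice}(2) to the blocks, obtaining $v_D\in E$, and to the pieces, obtaining $v_C'\in E_{d,n}$. Index the basis $(e_C)$ of $\ell_2$ by the pieces. Let $g_C=v_C'\otimes e_C\in G$, with coordinate functional $g_C^*$. Define
$$f(s)=\sum_C\ell_C(s)\,v_{\hat C}\otimes g_C^* .$$
When $C$ runs over the pieces containing a given edge, the blocks $\hat C$ are distinct and form a chain. So $f$ is $1$-Lipschitz. If $C_1,\dots,C_m$ are as in Lemma \ref{pieces}(3), the functional $v^*_{\hat C_1}\otimes\sum_ig_{C_i}$ has norm $1$. Its value at $f(s)-f(t)$ is $\sum|C_i|\geq d(s,t)/8$.
\end{proof}

The second example combines the constructions of R. C. James \cite{Ja} and A. Baernstein \cite{Ba}. Branches are separated by sign patterns of very different frequencies, an idea familiar from J. Feldman's work in ergodic theory \cite{Fe}.

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
If $b$ is infinite, then $1+b=b$ and part (1) applies. So let $b$ be finite. We must embed $\T_{\alpha\gamma}$ with $\alpha<\omega a$ and $\gamma<\omega^{b+1}$. We have $\alpha\leq\omega dm$ for some integer $m$, with either $d=1$ or $\omega\leq d<a$. Replacing $\gamma$ by $m\gamma$, we may assume that $\alpha=\omega d$. Put $c=1+d$. As $a\geq3$, we have $c+1\leq a$.

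Choose $n$ with $\gamma+1\leq\omega^bn$. Let $E=E_{b,n}$, with basis $(v_j)_{j\geq1}$. By Lemma \ref{lattice}, $S_Z(E^*)\leq\omega^b$, and the blocks $D$ are assigned basis vectors $v_D$.

\emph{The space.} Let $\mathcal S$ be the Schreier family of order $c$ \cite{AA}. It is a compact, hereditary and spreading family of finite subsets of $\N$, whose $\omega^c$-th Cantor--Bendixson derivative is $\{\emptyset\}$. Consider the finitely supported sequences $x=(x_k)$ with $x_k\in\operatorname{span}(v_1,\dots,v_k)$. For $\theta\in\{-1,0,1\}^\N$ with support in $\mathcal S$, let $\tilde\theta_k$ be the last nonzero term among $\theta_1,\dots,\theta_k$, or $0$ if there is none. For $j\geq1$ and $r\in[1,\omega]$, put
$$\phi_{\theta,j,r}(x)=\sum_{k\leq r}\tilde\theta_kv_j^*(x_k),\qquad
\|x\|_0=\max\Big\{\sup_r\Big\|\sum_{k\leq r}x_k\Big\|_E,\ \sup_{\theta,j,r}|\phi_{\theta,j,r}(x)|\Big\}.$$
Let $X$ be the completion for the norm
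$$\|x\|=\sup\Big\{\Big(\sum_l\|1_{I_l}x\|_0^2\Big)^{1/2}:\ I_1<I_2<\cdots\text{ intervals of }\N\Big\}.$$
We write $v\otimes e_k$ for the sequence whose only nonzero term is $x_k=v$. Its norm is $\|v\|_E$.

\emph{The Szlenk index of $X$.} Let $P_m$ be the restriction to $[1,m]$. Let $\Lambda_m$ be the countable compact space of triples $(\theta,j,r)$ with $j\leq m$ and $\operatorname{supp}\theta\cap[1,m]\neq\emptyset$. The support map is continuous and finite-to-one, and nonempty sets have rank less than $\omega^c$ in $\mathcal S$. The factor $[1,\omega]$ adds at most $1$ to ranks. So $S_Z(C(\Lambda_m))\leq\omega^c$. Also $C([1,\omega];E)\simeq c_0(E)$ has index $\omega$, by $(*)$. The partial sums and the functionals $\phi_{\theta,j,r}$ define an operator
$$R_m:X\to G_m=C([1,\omega];E)\oplus_\infty C(\Lambda_m).$$
The functionals $\phi_{\theta,j,r}$ indexed outside $\Lambda_m$ vanish on $P_mX$. Hence, if an interval $I$ contains $m$ and $m+1$,
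$$\|1_Ix\|_0\leq\max(\|1_IP_mx\|_0,\|1_IQ_mx\|_0)+\|R_mQ_mx\| .$$
At most one $I_l$ is of this kind, so \eqref{upper} holds. By Lemma \ref{sum}, $S_Z(X)\leq\omega^{c+1}\leq\omega^a$.

\emph{The Szlenk index of $X^*$.} Let $W$ be the closure of $\bigcup_mP_m^*X^*$, and let $S:X\to E$ be the summation operator. The space $G_m^*$ is the closed span of point evaluations. Their images under $R_m^*$ have eventually constant coefficients, so they lie in $W+S^*E^*$. By Lemma \ref{sum}, $W+S^*E^*$ is dense in $X^*$. Testing on $v\otimes e_k$ with $k\to\infty$ gives $\|w+S^*v^*\|\geq\|v^*\|$ for $w\in W$ and $v^*\in E^*$. Therefore $X^*\simeq W\oplus E^*$.

Since $\|x\|^2\geq\|P_mx\|^2+\|Q_mx\|^2$, Lemma \ref{sum} applies to $W$ with the finite rank projections $P_m^*$ and with $R_m=0$. So $S_Z(W)\leq\omega$ and $S_Z(X^*)\leq\omega^b$.

\emph{The embedding.} Regard the edges as segments, and enumerate the pieces in a sequence. Cut each piece $C$, according to height, into $2N_C$ \emph{layers} of thickness $h_C=|C|/(2N_C)$. Choose the integers $N_C$ growing so fast that
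\begin{equation}\label{freq}
\sum_{C'\text{ listed before }C}2N_{C'}\leq\frac{N_C}2,\qquad\sum_{C'\text{ listed after }C}h_{C'}\leq\frac{h_C}2 .
\end{equation}
Let $\chi_C$ be equal to $(-1)^l$ on the $l$-th layer of $C$, and to $0$ outside $C$.

Order the layers $(C,l)$ lexicographically, using $\prec$. The map $\rk(C,l)=\omega\rk(C)+(2N_C-l)$ shows that they form a forest of order at most $\omega2^\alpha=\omega^c$. The derived families $\mathcal S^{(\eta)}$ are hereditary, so every $A\in\mathcal S^{(\eta+1)}$ has extensions $A\cup\{k\}\in\mathcal S^{(\eta)}$ with $k>\max A$. We can thus choose integers $\nu(p)$, strictly increasing along chains of layers, such that $\{\nu(p'):p'\preceq p\}\in\mathcal S^{(\rk p)}$ for each layer $p$.

Each edge lies in finitely many pieces, and their layers cut it into finitely many \emph{atoms}. Give the atoms $A$ distinct labels $k(A)\in\N$, increasing along branches. We require $k(A)\geq\nu(p)$ for each layer $p$ containing $A$, and $k(A)\geq j$ whenever $v_j=v_D$ for a block $D$ containing $A$. Define
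$$f(s)=\sum_{A\subset[o,s]}|A|\Big(\sum_C\chi_C(A)v_{\hat C}\Big)\otimes e_{k(A)},$$
where $|A|$ is the length of $A$. The inner sum has norm $1$, so $f$ is $1$-Lipschitz.

Let $s,t,u,L$ and $C_1,\dots,C_m$ be as in Lemma \ref{pieces}(3), and let $v_j=v_{\hat C_1}$. The layers of these pieces cut out consecutive subpaths $H_1,\dots,H_q$ of $[u,s]$. Let $k_l$ be the label of the first atom of $H_l$, and let $k_{q+1}-1$ be the label of the last atom of $H_q$. As $\mathcal S$ is hereditary and spreading, $\{k_1,\dots,k_q\}\in\mathcal S$. Hence
$$\|f(s)-f(t)\|\geq\sum_{l=1}^q|\Delta_l|,\qquad\Delta_l=\sum_{k_l\leq k<k_{l+1}}v_j^*\big((f(s)-f(t))_k\big).$$
The atoms of $[u,t]$ with label in $[k_l,k_{l+1})$ form consecutive, possibly empty, subpaths $H_l'$. Fix $C\in\{C_1,\dots,C_m\}$. For $H_l\subset C$,
$$\Delta_l=\int_{H_l}\chi_C-\sum_{C'}\int_{H_l'}\chi_{C'},$$
where $C'$ runs over the pieces different from $C$ with $v_{\hat C'}=v_j$. No two of these pieces share an edge.

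The first integral is $\pm h_C$, with alternating signs. By \eqref{freq}, the pieces listed after $C$ contribute at most $h_C/2$ in absolute value. Let $\psi$ be the sum of the $\chi_{C'}$ over those listed before $C$. On $[u,t]$, the function $\psi$ is supported by at most $N_C/2$ subpaths, and is constant on each of them.

Group the layers of $C$ into $N_C$ consecutive pairs. For at least $N_C/2$ pairs $(l,l+1)$, the function $\psi$ does not take both signs on $H_l'\cup H_{l+1}'$. For such a pair, $|\Delta_l|$ or $|\Delta_{l+1}|$ is at least $h_C/2$. So $C$ contributes at least $N_Ch_C/4=|C|/8$. Summing over $C$ gives $\|f(s)-f(t)\|\geq L/32\geq d(s,t)/64$.
\end{proof}

\section{Application to metric characterizations and to Tsirelson's spaces}

To prove Theorem \ref{char}, we need transfinite versions of the almost biorthogonal systems and of the embeddings of \cite{BKL} (see also \cite{MS}).

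\begin{lm}\label{system}
Let $\mathcal P$ be a forest of order at most $\rho<S_Z(Z)$, and let $\eta>0$. There are $u_p\in B_{Z^*}$ and a bounded family $(z_p)$ in $Z$ such that $|u_q(z_p)-1_{p\preceq q}|\leq\eta$ for all $p,q\in\mathcal P$. If $Z=X^*$, the $u_p$ can be taken in $B_X$.
\end{lm}

\begin{proof}
Add a least element $\emptyset$ to $\mathcal P$, and choose $\eps>0$ and $u_\emptyset\in s_\eps^\rho(B_{Z^*})$. Enumerate $\mathcal P$ so that each $p$ comes after its immediate predecessor $p^-$.

At the $n$-th element $p$, let $Y$ be the span of the elements of $Z^*$ already chosen. Let $\Psi\subset B_Z$ be a finite set which norms $Y$ up to a factor $2$. Since $u_{p^-}\in s_\eps^{\rk p+1}(B_{Z^*})$, we can choose $u_p\in s_\eps^{\rk p}(B_{Z^*})$ such that $w=u_p-u_{p^-}$ satisfies
$$\|w\|>\eps/2,\qquad|w|\leq\eps/8\text{ on }\Psi,\qquad|w|\leq\eta2^{-n-1}\text{ on the earlier }z_q .$$
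For $y\in Y$ we have $\|w-y\|\geq\max(\|w\|-\|y\|,\|y\|/2-\eps/8)\geq\eps/12$. So there is $z_p\in Z$, annihilated by $Y$, with $u_p(z_p)=1$ and $\|z_p\|\leq13/\eps$.

Given $p$ and $q$, let $q'$ be the last element of the chain from $\emptyset$ to $q$ which is listed no later than $p$. Then $|u_q(z_p)-u_{q'}(z_p)|\leq\eta/2$ and $u_{q'}(z_p)=1_{p\preceq q}$.

If $Z=X^*$, end each step by choosing, by Goldstine's theorem, $x_p\in B_X$ which agrees with $u_p$ up to $\eta/2$ on the $z_q$ chosen so far. Include $x_p$ in all later spaces $Y$. The $x_p$ can then replace the $u_p$.
\end{proof}

\begin{prp}\label{embed}
Let $X$ be infinite dimensional and let $\xi$ and $\alpha\geq1$ be countable.
\begin{enumerate}
\item If $S_Z(X^*)>\xi$, then $\T_\xi$ Lipschitz embeds into $X$.
\item If $S_Z(X)>2^\alpha$, then $\T_{\alpha n}$ Lipschitz embeds into $X$ for every integer $n$.
\end{enumerate}
\end{prp}

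\begin{proof}
(1) Under reverse inclusion, the cells form a forest of order at most $1+\xi+1<S_Z(X^*)$. Apply Lemma \ref{system} to $Z=X^*$ with $\eta=1/16$. Put $f(s)=\sum|e|u_e$, where $e$ runs over the edges of $[o,s]$. This map is $1$-Lipschitz. For $C$ as in Lemma \ref{cell},
$$z_C(f(s)-f(t))\geq L/4-2\eta L=L/8 .$$

(2) Apply Lemma \ref{system} to $Z=X$ and to the forest of pieces, with $\eta=1/(32(n+1))$. Put $f(s)=\sum_C\ell_C(s)z_C$. Each edge lies in at most $n+1$ pieces, so $f$ is Lipschitz. Take $C_1,\dots,C_m$ from Lemma \ref{pieces}(3). Let $C_0$ be the immediate predecessor of $C_1$, with $u_{C_0}=0$ if there is none. Then
\[(u_{C_m}-u_{C_0})(f(s)-f(t))\geq L/4-4\eta(n+1)L=L/8.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Recall that $\T_\xi$ contains rescaled copies of all the earlier trees. Since $\Theta(1,b)=\omega^b$, part (1) follows from Theorem \ref{main} and Proposition \ref{embed}(1). Since $2^\alpha<\omega^a$ for $\alpha<\omega a$, part (2) follows from Theorem \ref{main} and Proposition \ref{embed}(2).

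In part (3) we have $2^\xi=\xi$, so Proposition \ref{embed} gives the embedding. For the converse, apply Theorem \ref{main} with $a=b=1$ if $\xi=\omega$. If $\xi=\omega^\xi$, apply it with $a=b=\xi$, noting that $\Theta(\xi,1+\xi)=\xi$.
\end{proof}

Let $T$ be the Figiel--Johnson version of Tsirelson's space. It is reflexive, $S_Z(T)=\omega^\omega$ \cite{OSZ}, and $S_Z(T^*)=\omega$ \cite{KOS}. As $\Theta(\omega,1)=\omega^2$, Theorem \ref{char} gives the following.

\begin{thm}
The tree $\T_\xi$ Lipschitz embeds into $T$ if and only if $\xi<\omega^2$. It Lipschitz embeds into $T^*$ if and only if $\xi<\omega^\omega$.
\end{thm}

\end{document}
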